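# Extremal types and domains of attraction for the diameter of a set of random points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the converse problem for the maximum interpoint distance of independent random points in $\mathbb R^d$: what does the existence of a limit law imply? For an arbitrary distribution, we show that every limit law belongs to one of three classes. In the first class the norm must have a regularly varying tail. In the second, under central symmetry, so must the distance between two points. For elliptical distributions with a completely arbitrary radial part, we determine all limit laws and give necessary and sufficient conditions for each of them. This is the analogue for the diameter of the theorems of Fisher–Tippett and Gnedenko.

## 1 Introduction

Fix $d\ge2$, let $Z,Z_1,Z_2,\ldots$ be i.i.d. random vectors in $\mathbb R^d$, and put
$$M_n:=\max_{1\le i,j\le n}|Z_i-Z_j|.$$
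We say that $M_n$ has the *limit law* $G$ if $G$ is a non-degenerate distribution function and $(M_n-b_n)/c_n\overset{\mathcal D}{\longrightarrow}G$ for some $b_n\in\mathbb R$ and $c_n>0$. For maxima of real random variables, the possible limit laws and their domains of attraction are classical. The corresponding problem for the sample range, which is the case $d=1$, was solved by de Haan (1974). For $d\ge2$, the literature provides sufficient conditions.

For unbounded support, Matthews and Rukhin (1993), Henze and Klein (1996) and Jammalamadaka and Janson (2015) obtained Gumbel limits for increasingly general spherically symmetric distributions. Henze and Lao (2010) showed that power tails lead to the diameter of a Poisson process. Demichel, Fermin and Soulier (2015) treated elliptical distributions whose radial part is in the Gumbel max-domain of attraction. They found a Poisson functional as the limit if the major axis is unique, and a Gumbel limit, under an extra assumption, if it is not.

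For bounded support, Appel, Najim and Russo (2002) dealt with planar sets having sharp tips, and Mayer and Molchanov (2007) and Lao (2010) found Weibull limits in the ball. Schrempp (2016, 2019) treated ellipsoids and smooth sets with a unique diameter. He also posed the problem of Pearson Type II distributions in ellipsoids with several major axes. Its uniform case was settled by Henze (2026) and Henze and Jammalamadaka (2026).

Each of these results assumes that the tail of the distribution is regular. They leave open whether regularity is necessary, and whether irregular tails can produce further limit laws. The classical argument is not available, because the distribution function of $M_{2n}$ is not a power of that of $M_n$. Moreover, several of the known limits have no explicit distribution function from which the tail could be read off.

We give necessary conditions for arbitrary distributions, and we answer both questions for elliptical distributions, with no assumption on the radial part. The main idea is to look at the upper tail of the unknown limit law. Its leading term may average out oscillations of the radial distribution. A lower-order term, produced by one exceptional point facing a typical cloud, does not. We isolate this term by varying the sample size.

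Section 2 fixes the notation and collects general tools. Section 3 states the two main results, which are proved in Sections 4 and 5. Section 6 contains an example and an open problem. Two technical lemmas are proved in the Appendix.

## 2 Fundamentals

We write $x_+:=\max(x,0)$, and $f\asymp g$ if $f/g$ is bounded away from $0$ and $\infty$. The letter $C$ denotes positive constants that may change from line to line, and $|\mathcal S^{d-1}|$ is the area of the unit sphere. Put
$$N(y):=\mathbb P(|Z|>y),\qquad V(y):=\mathbb P(\langle Z,\mathbf e_1\rangle>y),\qquad p(t):=\mathbb P(|Z_1-Z_2|>t).$$
Let $\mathbf Z_\lambda$ be a Poisson process with intensity measure $\lambda\mathbb P_Z$, let $M(\lambda)$ be the diameter of its support, and put $Q(\lambda,t):=\mathbb P(M(\lambda)\le t)$. For a limit law $G$ we write $\Phi:=-\log G$.

We use the convergence of types theorem (Resnick 1987, Proposition 0.2), the Mecke formula, and Harris' inequality, by which decreasing events of a Poisson process are positively correlated (Last and Penrose 2017, Chapters 4 and 20). We also need two Tauberian theorems (Bingham, Goldie and Teugels 1987, Sections 1.7 and 4.8).

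* **Karamata.** A non-decreasing function $f\ge0$ on $[0,\infty)$ with finite Laplace–Stieltjes transform $\hat f$ is regularly varying at $0$ with index $\rho\ge0$ if, and only if, $\hat f$ is regularly varying at $\infty$ with index $-\rho$. In this case $\hat f(1/\tau)\sim\Gamma(\rho+1)f(\tau)$.
* **Wiener.** If the convolution of a bounded function with an integrable kernel is constant, and the Fourier transform of the kernel has no zeros, then the function is constant almost everywhere.

**Lemma 1.** *(a) If $n\to\infty$ and $\lambda/n\to1$, then $\sup_t|\mathbb P(M_n\le t)-Q(\lambda,t)|\to0$.*

*(b) We have $Q(\lambda+\lambda',t)\le Q(\lambda,t)Q(\lambda',t)$ and $Q(2\lambda,t)\ge Q(\lambda,t)^6$.*

*Proof.* Choose at random one of the pairs attaining $M_{n+m}$. By exchangeability, it uses one of the last $m$ indices with probability at most $2m/(n+m)$. This bounds $\mathbb P(M_{n+m}\ne M_n)$ and gives (a).

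The first inequality in (b) follows by superposition. For the second, split $\mathbf Z_{2\lambda}$ into four independent parts of equal intensity, and apply Harris' inequality to the six unions of two parts. ∎

If $M_n$ has the limit law $G$, part (a) and convergence of types give $c_{n+1}\sim c_n$ and $b_{n+1}-b_n=o(c_n)$. Linear interpolation therefore yields *continuous* functions $b,c$ with
$$\big(M(\lambda)-b(\lambda)\big)/c(\lambda)\overset{\mathcal D}{\longrightarrow}G\qquad(\lambda\to\infty).$$

The next lemma is a variant of Janson's inequality (Janson 1990). Its proof, given in the Appendix, follows the method of Boppana and Spencer (1989).

**Lemma 2.** *Consider a Poisson process with $\sigma$-finite intensity measure $m$ and a measurable symmetric relation $\leftrightarrow$. Let $\prec$ be the order induced by a measurable real height function whose level sets are $m$-null. Put*
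$$\deg^-(x):=m\{y\prec x:y\leftrightarrow x\},\qquad \deg^+(x):=m\{y\succ x:y\leftrightarrow x\},$$
*$\varepsilon:=\sup\deg^+$ and $\Lambda:=\int(1-e^{-\deg^-})\,dm$. The probability $Q$ that no two points are related satisfies*
$$(1-2\varepsilon)\Lambda\le-\log Q\le\Lambda .$$

Taking independent uniform marks as heights, we see that if $\lambda\mathbb P(|Z-x|>t)\le\varepsilon\le1/4$ for all $x$ in the support of $Z$, then
$$-\log Q(\lambda,t)=(1+O(\varepsilon))\,\lambda^2p(t)/2. \tag{1}$$

**Lemma 3.** *Let $f>0$ be monotone, let $w(\lambda)>0$, and let $c(\lambda)>0$ be continuous with limit $0$ or $\infty$. Suppose that for all $z,\varepsilon>0$ there is an $x>0$ such that, for both $x'=x$ and $x'=zx$,*
$$0<\limsup w(\lambda)f(x'c(\lambda))\le(1+\varepsilon)\liminf w(\lambda)f(x'c(\lambda))<\infty .$$
*Then $f$ is regularly varying at the limit of $c$, and $w(\lambda)f(c(\lambda))$ has a positive finite limit.*

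*Proof.* The values $y=xc(\lambda)$ fill a punctured neighborhood of the limit of $c$. So the upper and lower limits of $f(zy)/f(y)$ are positive, finite, and differ by a factor of at most $(1+\varepsilon)^2$. Hence $f$ is regularly varying. Since $f(c(\lambda))/f(xc(\lambda))$ then converges, the last claim follows in the same way. ∎

## 3 Conditions and main results

Our first result requires no condition on $Z$.

**Theorem 1.** *Suppose that $M_n$ has a limit law $G$. After a translation of $G$, exactly one of the following cases occurs.*

**(F)** *$G(0)=0$, and $0<G<1$ on $(0,\infty)$. One may take $b_n=0$. The tail $N$ is regularly varying with some index $-\alpha<0$, and $nN(c_n)$ has a positive finite limit.*

**(W)** *$G(0-)=1$, and $0<G<1$ on $(-\infty,0)$. The support of $Z$ has a finite diameter $D$, one may take $b_n=D$, and $c_n\to0$. If $Z\overset{\mathcal D}{=}-Z$, then $\tau\mapsto p(D-\tau)$ is regularly varying at $0$, and $n^2p(D-c_n)$ has a positive finite limit.*

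**(G)** *$0<G<1$ on $\mathbb R$. The functions $b$ and $c$ are slowly varying, $c=o(b)$, and $b(2\lambda)-b(\lambda)\asymp c(\lambda)$.*

**Corollary 1.** *Let $Z$ be uniform in a centrally symmetric convex body. If $M_n$ has a limit law, then $p(D-\tau)$ is regularly varying at $0$, and $n^2p(D-c_n)$ has a positive finite limit.*

Indeed, convexity gives $D-M_n=O_{\mathbb P}(n^{-1/d})$, which excludes (F) and (G).

For the complete classification we assume the following.

**Condition 1.** We have $Z=RAU$, where $U$ is uniform on $\mathcal S^{d-1}$, and $R\ge0$ is independent of $U$ with $\mathbb P(R>0)>0$. Moreover, $A=\operatorname{diag}(a_1,\ldots,a_d)$ with
$$1=a_1=\cdots=a_k>a_{k+1}\ge\cdots\ge a_d>0,\qquad 1\le k\le d .$$

Up to a similarity, this covers every non-degenerate elliptical distribution. Write $\bar F(y):=\mathbb P(R>y)$, let $r^*\le\infty$ be the upper endpoint of $R$, and put
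$$\gamma:=\frac{d-1}2,\qquad \kappa:=\frac{2d-k-1}2 .$$
We call $R$ *light-tailed* if $r^*<\infty$ or if $\bar F(zy)/\bar F(y)\to0$ as $y\to\infty$ for each $z>1$. For $\beta\ge0$ let
$$K_\beta:=\frac{2^{d-2}\,\Gamma(d/2)^2\,\Gamma(\beta+1)^2}{\sqrt\pi\,\Gamma(k/2)\,\Gamma(\kappa+2\beta+1)}\prod_{i>k}(1-a_i^2)^{-1/2}.$$

If $k=1$, the quadratic form
$$q(\xi,\xi'):=\frac14\sum_{i=2}^d\Big[(\xi_i-\xi_i')^2+(1-a_i^2)(\xi_i+\xi_i')^2\Big]$$
on $\mathbb R^{d-1}\times\mathbb R^{d-1}$ is positive definite. For a measure $\nu$ on $\mathbb R$, let $\{(u_i,\xi^{(i)})\}$ and $\{(u_j',\xi'^{(j)})\}$ be independent Poisson processes with intensity measure $\nu(du)\,d\xi$, and put
$$L(\nu):=\sup_{i,j}\big\{u_i+u_j'-q(\xi^{(i)},\xi'^{(j)})\big\}.$$
Let $\nu_\beta$ be the measure on $(-\infty,0]$ with $\nu_\beta([-s,0])=s^\beta$ for $s>0$.

Finally, write $R$ as a non-decreasing function of a uniform random variable $T$. With an independent copy $(Z',T')$ of $(Z,T)$, define
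$$\Delta_t:=\mathbb P\big(|Z-Z'|>t,\ T'<T\ \big|\ T,U\big),\qquad \Lambda(\lambda,t):=\lambda\,\mathbb E\big[1-e^{-\lambda\Delta_t}\big].$$

**Theorem 2.** *Under Condition 1, $M_n$ has a limit law if, and only if, one of the following conditions holds. Up to affine changes, the laws listed are the only limit laws.*

**(F)** *$\bar F$ is regularly varying with index $-\alpha<0$. If $n\bar F(c_n)\to1$, then $M_n/c_n$ converges in distribution to the diameter of $\{r_iAU_i\}$, where $\{(r_i,U_i)\}$ is a Poisson process with intensity measure $\alpha r^{-\alpha-1}dr\otimes\mathbb P_U$.*

**(W)** *$r^*<\infty$, say $r^*=1$, and $H(\tau):=\mathbb P(1-R\le\tau)$ is regularly varying at $0$ with index $\beta\ge0$.*

* *If $k=1$ and $nc_n^\gamma H(c_n)\to|\mathcal S^{d-1}|$, then $(M_n-2)/c_n\overset{\mathcal D}{\longrightarrow}L(\nu_\beta)$.*
* *If $k\ge2$ and $K_\beta n^2c_n^\kappa H(c_n)^2\to2$, then $\mathbb P(2-M_n>c_nx)\to\exp(-x^{\kappa+2\beta})$ for $x>0$.*

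**(G1)** *$k=1$, and $R$ is in the max-domain of attraction of the Gumbel law. The limit is $L(e^{-u}du)$.*

**(G2)** *$k\ge2$, $R$ is light-tailed, and there are $b_n\in\mathbb R$ and $c_n>0$ with $\Lambda(n,b_n+c_nx)\to e^{-x}$ for all $x$. The limit is the Gumbel law $\exp(-e^{-x})$.*

The point of Theorem 2 is the necessity of these conditions and the completeness of the list. The sufficiency parts recover or extend results quoted in the introduction, and we include their proofs.

**Corollary 2.** *If the major axis is unique, $M_n$ has a limit law if, and only if, $R$ belongs to one of the three classical max-domains of attraction, or $r^*<\infty$ and $\mathbb P(r^*-R\le\tau)$ is slowly varying at $0$.*

This statement fails for several major axes, see Section 6.

**Remark 1.** For the Pearson Type II density proportional to $(1-|A^{-1}z|^2)^{\beta}$, $\beta>-1$, the variable $R^2$ has a beta distribution with parameters $d/2$ and $\beta+1$. So (W) holds with index $\beta+1$. For $k\ge2$ and $\rho:=\kappa+2\beta+2$ we obtain the law asked for by Schrempp (2019):
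$$\mathbb P\big(n^{2/\rho}(2-M_n)>x\big)\to\exp\Big(-\frac{2^{d+2\beta-1}\,\Gamma(d/2+\beta+1)^2}{\sqrt\pi\,\Gamma(k/2)\,\Gamma(\rho+1)}\prod_{i>k}(1-a_i^2)^{-1/2}\,x^\rho\Big).$$

## 4 Proof of Theorem 1

### 4.1 The three classes

Let $\lambda_j\to\infty$ and $s_j\in[1,2]$. By Lemma 1,
$$Q(\lambda_j,\cdot)^6\le Q(s_j\lambda_j,\cdot)\le Q(\lambda_j,\cdot).$$
Along a subsequence, $(M(s_j\lambda_j)-b(\lambda_j))/c(\lambda_j)$ thus converges to a law $\tilde G$ with $G^6\le\tilde G\le G$. This law is non-degenerate and has the same endpoints as $G$. By convergence of types, the maps
$$x\mapsto\big(c(s_j\lambda_j)x+b(s_j\lambda_j)-b(\lambda_j)\big)/c(\lambda_j)$$
converge to an increasing affine map $g$ with $G=\tilde G\circ g$. Hence $g$ fixes each finite endpoint of $G$, and $G\le G\circ g$. If all $s_j$ equal $2$, Lemma 1 even gives
$$G\le(G\circ g)^2,\qquad\text{so that } g(x)>x\text{ whenever }0<G(x)<1. \tag{2}$$
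In particular, $G$ cannot have two finite endpoints.

*Lower endpoint $0$.* Here $g$ is linear, and in (2) its slope exceeds $1$. Also $G(0)\le G(0)^2$, so $G(0)=0$. Since the sequences were arbitrary, $\liminf c(2\lambda)/c(\lambda)>1$. Moreover, $c(s\lambda)\asymp c(\lambda)$ and $b(s\lambda)-b(\lambda)=o(c(\lambda))$ uniformly in $s\in[1,2]$. Summing a geometric series gives $c\to\infty$ and $b=o(c)$.

*Upper endpoint $0$.* In the same way we obtain $G(0-)=1$ and $\limsup c(2\lambda)/c(\lambda)<1$. Hence $c\to0$, and $b$ converges to a finite limit $D$ with $D-b=o(c)$. Since $M(\lambda)\to D$ in probability, $D$ is the diameter of the support.

*No finite endpoint.* If the slope of $g$ were not $1$, then $g(x)<x$ on a half-line invariant under $g$. The inequality $G\le G\circ g$ would force $G$ to be $0$ or $1$ there. So $g$ is a translation, and in (2) it is a strictly positive one. Thus $c$ is slowly varying, and $b(2\lambda)-b(\lambda)\asymp c(\lambda)$. As $M(\lambda)\ge0$ and $G>0$ everywhere, $b/c\to\infty$. It follows that $b$ is slowly varying and that $M(\lambda)/b(\lambda)\to1$ in probability.

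### 4.2 Regular variation in case (F)

Let $\rho_1\ge\rho_2$ be the two largest norms in $\mathbf Z_\lambda$. With probability tending to one, $\mathbf Z_\lambda$ contains a point of norm $o(c(\lambda))$. Therefore
$$e^{-\lambda N(t/2)}\le Q(\lambda,t)\le e^{-\lambda N(2t)}+o(1)\qquad\text{for }t=xc(\lambda).$$
So $\lambda N(xc(\lambda))\asymp1$ for each $x>0$, and the upper limit of this quantity tends to $0$ as $x\to\infty$. Since $c$ is continuous, $N(y/2)\le CN(y)$ for all $y$.

Fix $\eta>0$ and a smooth non-decreasing function $\varphi$ that equals $0$ on $[0,1]$ and $1$ on $[1+\eta,\infty)$. Put $N_\varphi(y):=\mathbb E\varphi(|Z|/y)$, so that
$$N((1+\eta)y)\le N_\varphi(y)\le N(y). \tag{3}$$
If there are at least two points, $|M(\lambda)-\rho_1|\le\rho_2$. Hence
$$|\varphi(M(\lambda)/t)-\varphi(\rho_1/t)|\le C\min(1,\rho_2/t)\,\mathbf 1\{\rho_1>t/2\}.$$
By the Mecke formula, the right-hand side has expectation at most $C\lambda N_\varphi(t)\,\mathbb E\min(1,\rho_1/t)$. Furthermore,
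$$\mathbb E\varphi(\rho_1/t)=\lambda N_\varphi(t)\big(1+O(\lambda N(t))\big).$$
Consequently, all limit points of $\lambda N_\varphi(xc(\lambda))$ lie within a factor $1+o(1)$, as $x\to\infty$, of the positive number $\int\varphi(y/x)\,dG(y)$.

By Lemma 3, $N_\varphi$ is regularly varying, and $\lambda N_\varphi(c(\lambda))$ converges. The index $-\alpha$ does not depend on $\varphi$, because $N_\varphi\asymp N$. Letting $\eta\to0$ in (3) shows that $N$ is regularly varying with this index. Then $N_\varphi\sim CN$, so $\lambda N(c(\lambda))$ converges too. Since $c(2\lambda)\asymp c(\lambda)$, we must have $\alpha>0$.

### 4.3 Regular variation in case (W)

Let $Z\overset{\mathcal D}{=}-Z$ and, without loss of generality, $D=2$. Then $|Z|\le1$. Put
$$V^*(\tau):=\sup_{|\theta|=1}\mathbb P(\langle Z,\theta\rangle>1-\tau).$$
If $|x|,|y|\le1$ and $|x-y|>2-\tau$ with $\tau<1/2$, then $\langle y,-x/|x|\rangle>1-2\tau$. Thus
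$$\mathbb P(|Z-x|>2-\tau)\le V^*(2\tau)\qquad(|x|\le1). \tag{4}$$
Two opposite caps give
$$Q(\lambda,2-4\tau)\le1-\big(1-e^{-\lambda V^*(2\tau)}\big)^2 .$$
Since $G(0-)=1$, it follows that $\limsup_\lambda\lambda V^*(2xc(\lambda))\to0$ as $x\to0$.

By (1) and (4), if $-x$ is a continuity point of $G$, all limit points of $\lambda^2p(2-xc(\lambda))/2$ lie within a factor $1+o(1)$ of $\Phi(-x)$ as $x\to0$. Lemma 3 finishes the proof. ∎

## 5 Proof of Theorem 2

After two preparatory subsections, we characterize each class of Theorem 1. By Lemma 1 we may work with $M(\lambda)$ throughout.

### 5.1 Geometric considerations

Put $W(y):=\mathbb P(|AZ|>y)$. The following lemma is proved in the Appendix.

**Lemma 4.** *(a) Uniformly in $0<y<r^*$,*
$$V(y)\asymp\mathbb E(1-y/R)_+^\gamma,\qquad N(y)\asymp W(y)\asymp\mathbb E\big[(1-y/R)^{(d-k)/2};\,R>y\big].$$

*(b) If $x\in sA\mathcal S^{d-1}$ and $t>0$, then $\mathbb P(R\ge s,\,|Z-x|>t)\le CV(t/2)$.*

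*(c) If $|x|\le\varrho$ and $t/3\le\varrho<t$, then $\mathbb P(|Z-x|>t)\le CV(t-\varrho)$.*

*(d) For independent uniform $U,U'$ and $(r,s,t)\to(1,1,2)$,*
$$\mathbb P(|rAU-sAU'|>t)=(K_0+o(1))(r+s-t)_+^\kappa .$$

The proofs of (d) and of Lemma 5 rest on the identity, valid for unit vectors $\omega,\omega'$,
$$|rA\omega+sA\omega'|^2=(r+s)^2-rs|\omega-\omega'|^2-\sum_{i>k}(1-a_i^2)(r\omega_i+s\omega_i')^2. \tag{5}$$

Lemma 2, with height $T$, and Lemma 4(b) yield
$$\big(1-C\lambda V(t/2)\big)\Lambda(\lambda,t)\le-\log Q(\lambda,t)\le\Lambda(\lambda,t). \tag{6}$$
By considering the ball of radius $t/2$ and two opposite half-spaces, we also have
$$e^{-\lambda N(t/2)}\le Q(\lambda,t)\le1-\big(1-e^{-\lambda V(t/2)}\big)^2. \tag{7}$$

### 5.2 Convergence of Poisson random measures

Part (b) of the next lemma is the local analysis of Schrempp (2016) and of Demichel, Fermin and Soulier (2015), carried out for a general radial limit measure.

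**Lemma 5.** *Let $\lambda_j\to\infty$.*

*(a) Let $c_j\to\infty$. Suppose that $\lambda_j\mathbb P(R/c_j\in\cdot)\to\nu$ vaguely on $(0,\infty]$, where $\nu(\{\infty\})=0$. Let $m$ be the image of $\nu\otimes\mathbb P_U$ under $(r,\omega)\mapsto rA\omega$, and let $\Pi_s$ consist of the origin and a Poisson process with intensity measure $sm$. Then $M(s\lambda_j)/c_j\overset{\mathcal D}{\longrightarrow}\operatorname{diam}\Pi_s$.*

*(b) Let $k=1$ and $\varrho_j,h_j>0$ with $h_j/\varrho_j\to0$. Suppose that*
$$\nu_j:=\frac{\lambda_j(h_j/\varrho_j)^\gamma}{|\mathcal S^{d-1}|}\,\mathbb P\Big(\frac{R-\varrho_j}{h_j}\in\cdot\Big)\to\nu\neq0$$
*vaguely on $\mathbb R$, and that $\limsup_j\lambda_jV(\varrho_j+Kh_j)\to0$ as $K\to\infty$. Then*
$$I(y):=\int(u-y)_+^\gamma\,\nu(du)$$
*is finite, and $(M(s\lambda_j)-2\varrho_j)/h_j\overset{\mathcal D}{\longrightarrow}L(s\nu)$ for each $s>0$.*

*Proof.* (a) The rescaled points of norm greater than $\eta$ converge in distribution for all but countably many $\eta>0$. Replacing the other points by the origin changes the diameter by at most $2\eta$.

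(b) We drop the index $j$. Lemma 4(a) and Fatou's lemma give $I(y)\le C\limsup\lambda V(\varrho+yh)$ for large $y$. So $I$ is finite and tends to $0$ at $\infty$.

Write the points near the two poles as $\pm rA\omega$, with $r=\varrho+uh$ and $(\omega_2,\ldots,\omega_d)=\sqrt{h/\varrho}\,\xi$. On compact sets of $(u,\xi)$, the two independent processes converge to those defining $L(s\nu)$. By (5), the distance between points near opposite poles is
$$2\varrho+h\big(u+u'-q(\xi,\xi')+o(1)\big),$$
uniformly on compact sets.

It remains to localize. For large $K$ and then large $K'\ge4K$, the following events have probability close to one for all large $j$.

* No point has norm above $\varrho+Kh$. This holds because $N\asymp V$ for $k=1$.
* The diameter exceeds $2\varrho-Kh$. This holds because $\nu\ne0$.
* No point has both norm above $\varrho-2Kh$ and radial part above $\varrho+K'h$. Indeed, the expected number of such points is at most
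$$C\lambda\,\mathbb E\big[(1-(\varrho-2Kh)/R)^\gamma;\,R>\varrho+K'h\big]\le C\lambda V(\varrho+K'h/2). \tag{8}$$

On these events both endpoints of the diameter have norm above $\varrho-2Kh$, and their coordinates $(u,\xi)$ lie in a fixed compact set. The supremum defining $L(s\nu)$ is localized in the same way, since $q$ is positive definite and $I(y)\to0$. ∎

### 5.3 The class (W)

By Theorem 1 we may assume $r^*=1$. Let $S,S'$ be independent copies of $1-R$. Lemma 4(d) gives
$$p(2-\tau)\sim K_0\,\mathbb E(\tau-S-S')_+^\kappa\qquad(\tau\to0).$$
As a function of $\tau$, this expectation has the Laplace–Stieltjes transform $\Gamma(\kappa+1)z^{-\kappa}(\mathbb Ee^{-zS})^2$. By Karamata's theorem, $p(2-\cdot)$ is regularly varying if, and only if, $H$ is. In that case
$$p(2-\tau)\sim K_\beta\,\tau^\kappa H(\tau)^2 .$$
Necessity now follows from Theorem 1.

For sufficiency with $k=1$, apply Lemma 5(b) with $\varrho=1$ and $h=c_n$. For $k\ge2$, Lemma 4(a) gives
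$$nV^*(2xc_n)=nV(1-2xc_n)=O\big(nc_n^\gamma H(c_n)\big)=O\big(c_n^{(k-1)/4}\big)\to0 .$$
So (1) and (4) yield $-\log Q(n,2-xc_n)\to x^{\kappa+2\beta}$.

### 5.4 The class (F)

Sufficiency is Lemma 5(a). For necessity, Theorem 1 shows that $|Z|=R|AU|$ has a regularly varying tail. Passing from this to $R$ is a cancellation problem, which is obstructed by zeros of the Mellin transform of $|AU|$; see Jacobsen et al. (2009). As in that paper, we study subsequential limits. We extract from the diameter a different kernel, whose transform has no zeros.

Since $N(y)\le\bar F(y)\le N(a_dy)$, every sequence $\lambda_j\to\infty$ has a subsequence to which Lemma 5(a) applies with $c_j=c(\lambda_j)$. The limit satisfies $\bar\nu(y):=\nu((y,\infty))\asymp y^{-\alpha}$ on $(0,\infty)$. The variable $\operatorname{diam}\Pi_1$ has law $G$. As $c$ is regularly varying with index $1/\alpha$,
$$\operatorname{diam}\Pi_s\overset{\mathcal D}{=}s^{1/\alpha}\operatorname{diam}\Pi_1. \tag{9}$$

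We will show that $\bar\nu(y)=Cy^{-\alpha}$. The constant is then determined by $G$, so $\lambda\bar F(yc(\lambda))\to Cy^{-\alpha}$ along all $\lambda$, and $\bar F$ is regularly varying.

**Step 1: an expansion.** Let $\varphi$ be as in Section 4.2, with $\eta=1$, and put
$$\psi(s,t):=\mathbb E\varphi(\operatorname{diam}\Pi_s/t),\qquad v(y):=m\{x:x_1>y\}\asymp y^{-\alpha}.$$
Fix an integer $l$ with $(l-2)\alpha>1$, and let $\nabla_h^l$ denote the $l$-th forward difference in $s$ with step $h$. We claim that, as $t\to\infty$,
$$\nabla_h^l\psi(s,t)=t^{-1-\alpha}\big(J(t)\,w(s,h)+o(1)\big), \tag{10}$$
where
$$J(t):=t^\alpha\int\varphi'\Big(\frac{|x|}t\Big)\frac{|Ax|}{|x|}\,m(dx),\qquad w(s,h):=\int_0^\infty\nabla_h^l\big[s(1-e^{-sv(y)})\big]\,dy .$$

Take independent Poisson processes $\Pi^0,\ldots,\Pi^l$ with intensity measures $s_im$, where $s_0=s$ and $s_i=h$ for $i\ge1$. For $S\subset\{1,\ldots,l\}$, let $\Pi^S$ be the union of the origin, $\Pi^0$ and the $\Pi^i$ with $i\in S$. The left-hand side of (10) is the expectation of
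$$Y:=\sum_S(-1)^{l-|S|}\varphi(\operatorname{diam}\Pi^S/t).$$
Let $\rho^i$ be the largest norm in $\Pi^i$. Adding $\Pi^i$ increases a diameter by at most $2\rho^i$. Pairing $S$ with $S\cup\{i\}$ therefore gives $t|Y|\le C\rho^i$ for every $i\ge1$. The minimum of any $l-2$ of the $\rho^i$ is integrable, by the choice of $l$.

Call a point *large* if its norm exceeds $t/2$. If there is no large point, then $Y=0$. By the Mecke formula, the event that there are at least two large points contributes $O(t^{-1-2\alpha})$ to $\mathbb EY$.

By the same formula, the event that there is exactly one large point contributes
$$\sum_{i=0}^ls_i\int_{|x|>t/2}\mathbb E\big[Y^{i,x};\ \text{no large point}\big]\,m(dx),$$
where
$$Y^{i,x}:=\sum_{S\in\mathcal A_i}(-1)^{l-|S|}\,\varphi\Big(\max_{y\in\Pi^S}|x-y|/t\Big).$$
Here $\mathcal A_0$ consists of all sets $S$, and $\mathcal A_i$ of those containing $i$.

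Let $\sigma_S$ be the support function of $\Pi^S$, and put $\theta:=x/|x|$. Almost surely,
$$\max_{y\in\Pi^S}|x-y|=|x|+\sigma_S(-\theta)+O(1/t)$$
uniformly in $|x|>t/2$. The signs sum to zero over $\mathcal A_i$. Hence
$$tY^{i,x}-\varphi'(|x|/t)\sum_{S\in\mathcal A_i}(-1)^{l-|S|}\sigma_S(-\theta)\to0$$
almost surely, uniformly in $x$. Both terms are bounded by $C\min_{j\ge1,\,j\ne i}\rho^j$, so dominated convergence applies.

Finally, $\langle Z,\theta\rangle$ is distributed as $|A\theta|\langle Z,\mathbf e_1\rangle$, and likewise under $m$. Therefore
$$\mathbb P\big(\sigma_S(-\theta)>|A\theta|y\big)=1-e^{-(s+|S|h)v(y)} .$$
Integrate the alternating sum of these probabilities over $y>0$. Fubini's theorem applies, because the corresponding sum of indicators vanishes once $|A\theta|y\ge\min_{j\ge1,\,j\ne i}\rho^j$. Since $\sum_is_i\mathbf 1\{S\in\mathcal A_i\}=s+|S|h$, we obtain (10).

**Step 2: homogeneity.** By (9), $\psi(zs,z^{1/\alpha}t)=\psi(s,t)$ for $z>0$. So (10) gives
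$$z^{-1-1/\alpha}J(z^{1/\alpha}t)\,w(zs,zh)-J(t)\,w(s,h)\to0\qquad(t\to\infty).$$
Since $m\{|x|>y\}\asymp y^{-\alpha}$, the function $J$ is bounded, and its averages over $[1,t_1]$ with respect to $dt/t$ are bounded away from $0$ as $t_1\to\infty$. Averaging yields
$$w(zs,zh)=z^{1+1/\alpha}w(s,h).$$

Put $E(s):=\int_0^\infty v^{l-1}e^{-sv}\,dy\asymp s^{1+1/\alpha-l}$. As $h\to0$,
$$h^{-l}w(s,h)\to(-1)^l\big(lE(s)+sE'(s)\big),$$
and this limit is homogeneous of degree $1+1/\alpha-l$. Thus $(s^lE(s))'$ is a multiple of $s^{1/\alpha}$. Since $s^lE(s)\to0$ as $s\to0$, we get $E(s)=Cs^{1+1/\alpha-l}$.

By uniqueness of Laplace transforms, the image of Lebesgue measure under $v$ is $Cz^{-1-1/\alpha}dz$. Hence $v(y)=Cy^{-\alpha}$.

**Step 3: deconvolution.** Let $U^{(1)}$ be the first coordinate of $U$. We have
$$y^\alpha v(y)=\mathbb E\big[(U^{(1)})^\alpha\,\chi(y/U^{(1)});\ U^{(1)}>0\big],\qquad \chi(r):=r^\alpha\bar\nu(r).$$
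This is a multiplicative convolution of the bounded function $\chi$ with a kernel whose transform is
$$\mathbb E\,(U^{(1)})_+^{\alpha+i\zeta}=\frac{\Gamma(d/2)\,\Gamma((\alpha+1+i\zeta)/2)}{2\sqrt\pi\,\Gamma((d+\alpha+i\zeta)/2)}\ne0 .$$
By Wiener's theorem, $\chi$ is constant.

### 5.5 The class (G): a unique major axis

Let $k=1$, and suppose first that $R$ is in the Gumbel domain. By the von Mises representation (Resnick 1987, Proposition 1.4), $\bar F(y)\sim C\exp(-\int^ydz/h(z))$ as $y\uparrow r^*$, where $h'(y)\to0$ and $h(y)=o(y)$. Hence $\bar F(y+uh(y))/\bar F(y)$ tends to $e^{-u}$. It is also at most $C(1+u)^{-\gamma-1}$ for $u\ge0$ and $y$ close to $r^*$.

Choose $\varrho_n\to r^*$ with $n(h(\varrho_n)/\varrho_n)^\gamma\bar F(\varrho_n)\to|\mathcal S^{d-1}|$. By Lemma 4(a), $nV(\varrho_n+Kh(\varrho_n))\le C/K$ for large $n$. So Lemma 5(b) applies with $\nu(du)=e^{-u}du$.

Conversely, suppose that there is a limit law of class (G).

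**Step 1: subsequential limits.** Put $\varrho:=b(\lambda)/2$ and $h:=c(\lambda)$, and define $\nu_\lambda$ as in Lemma 5(b). By (7) and $N\asymp V$, we have $\lambda V(\varrho+yh)\asymp1$ for each $y$, and the upper limit of this quantity tends to $0$ as $y\to\infty$.

Lemma 4(a) gives $\nu_\lambda((u,\infty))\le C\lambda V(\varrho+(u-1)h)$ for large $\lambda$. So the $\nu_\lambda$ are vaguely relatively compact, and no mass escapes to $+\infty$. As in (8),
$$\lambda V(\varrho)\le C\int_{(0,K']}u^\gamma\,\nu_\lambda(du)+C\lambda V(\varrho+K'h/2),$$
so no limit is zero.

Let $\nu$ be a subsequential limit. Lemma 5(b), convergence of types and the slow variation of $c$ yield
$$\mathbb P(L(s\nu)\le t)=G(t-B(s)),\qquad s>0, \tag{11}$$
with $B(1)=0$. The function $B$ is continuous, because the law of $L(s\nu)$ depends continuously on $s$.

**Step 2: the order of $\nu$.** As $q\asymp|\xi|^2+|\xi'|^2$, the argument for (7) gives
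$$e^{-CsI(t/2)}\le G(t-B(s))\le2e^{-sI(t/2)/C}.$$
Hence $I>0$ everywhere, and $B(s)\to\infty$ as $s\to\infty$.

By superposition, $s\mapsto\Phi(t-B(s))$ is superadditive. Fekete's lemma shows that
$$\Phi(t-B(s))/s\to\Psi(t)\asymp I(t/2)\qquad(s\to\infty).$$
Since $B$ is continuous, $\Phi(y+t)/\Phi(y)\to\Psi(t)/\Psi(0)$ as $y\to-\infty$. So $\Psi$ is a decreasing exponential function, whose rate depends only on $G$. After multiplying $c$ by a constant at the outset, we may assume that $I(y)\asymp e^{-y}$ on $\mathbb R$.

Put $\bar\nu(y):=\nu((y,\infty))$. The inequalities
$$\bar\nu(y)\le I(y-1),\qquad I(y)\le K^\gamma\bar\nu(y)+2^\gamma I(y+K/2),$$
with $K$ large, give $\bar\nu(y)\asymp e^{-y}$. Thus the measure $e^u\nu(du)$ has bounded mass on unit intervals, and its mass on long intervals is comparable to their length.

**Step 3: the upper tail of $G$.** Apply Lemma 2 to the two processes defining $L(s\nu)$. Relate points of different processes if $u+u'-q(\xi,\xi')>t$, and order all points by $u$, breaking ties with independent uniform marks. We let $t\to\infty$ with $s$ fixed.

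An upper neighbor $(u,\xi)$ of any point satisfies $|\xi|^2\le C(2u-t)$. So $\varepsilon\le CI(t/2)=O(e^{-t/2})$.

Complete the square in $\xi'$. The $\nu(du')\,d\xi'$-mass of all neighbors of $(u,\xi)$ is then
$$\delta=I_1\big(t-u+q_0(\xi)\big),$$
where $I_1$ is a constant multiple of $I$, and $q_0$ is positive definite. The mass $\delta^-$ of the lower neighbors satisfies $0\le\delta-\delta^-=O(e^{-t/2})$, and $\delta^-=0$ for $u\le t/2$. The quantity $\Lambda$ of Lemma 2 is
$$\Lambda_s(t)=2s\iint\big(1-e^{-s\delta^-}\big)\,\nu(du)\,d\xi .$$

We claim that $\Lambda_s(t)\asymp te^{-t}$. Indeed, $\int\min(1,\delta)\,d\xi$ is $O(e^{u-t})$ for $u\le t$ and $O((1+u-t)^\gamma)$ for $u>t$. This gives
$$\iint_{u>t/2}\min(1,\delta)\,\nu(du)\,d\xi=O(te^{-t}), \tag{12}$$
and hence the upper bound. For the lower bound, note that $\delta^-\asymp e^{u-t}$ if $t/2+K\le u\le t$ and $|\xi|\le1$, provided $K$ is large.

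Lemma 2 and (11) now give
$$\Phi(t-B(s))=\Lambda_s(t)+O(te^{-3t/2}),\qquad f(t):=e^t\Phi(t)\asymp t .$$

To remove the leading term, put
$$g_s(z):=\frac{1-e^{-sz}}s-(1-e^{-z}).$$
Then $|g_s(z)|\le C\min(z^2,1)$, $|g_s'(z)|\le C\min(z,1)$, and
$$s^{-2}\Lambda_s(t)-\Lambda_1(t)=2\iint g_s(\delta^-)\,\nu(du)\,d\xi .$$
Replacing $\delta^-$ by $\delta$ causes an error $O(te^{-3t/2})$. On $\{u>t/2\}$ this follows from (12), and on $\{u\le t/2\}$ from $|g_s(\delta)|\le C\delta^2$. We arrive at
$$s^{-2}e^{B(s)}f(t-B(s))-f(t)=2\int\chi_s(t-u)\,e^u\nu(du)+o(1), \tag{13}$$
where
$$\chi_s(y):=e^y\int g_s\big(I_1(y+q_0(\xi))\big)\,d\xi=O(e^{-|y|/2}).$$

**Step 4: identification of $\nu$.** The right-hand side of (13) is bounded, and $f(t)\asymp t$. So $f(t-B(s))/f(t)\to s^2e^{-B(s)}$. A limit different from $1$ is incompatible with $f(t)\asymp t$. Hence $B(s)=2\log s$, and $f(t-x)-f(t)=O(1)$ for every fixed $x$.

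Average (13) over $t\in[0,t_1]$. The left-hand side telescopes, and we get
$$-2\log s\,\frac{f(t_1)}{t_1}=2\int\chi_s(y)\,dy\cdot\frac1{t_1}\int_{[0,t_1]}e^u\nu(du)+o(1).$$
Let $t_1\to\infty$ along a sequence for which $f(t_1)/t_1$ and the last average converge. Both limits are positive. Since
$$\int\chi_s(y)\,dy=\int e^{-q_0(\xi)}d\xi\int e^yg_s(I_1(y))\,dy,$$
it follows that $\int e^yg_s(I_1(y))\,dy=-C\log s$ for all $s>0$. Multiply by $s$ and differentiate twice:
$$\int e^yI_1(y)^2e^{-sI_1(y)}\,dy=C/s .$$
By uniqueness of Laplace transforms, the image of $e^ydy$ under $I_1$ is $Cz^{-2}dz$. As $I_1$ is continuous and strictly decreasing, $I_1(y)=Ce^{-y}$.

Finally,
$$e^yI(y)=\gamma\int_0^\infty x^{\gamma-1}e^{-x}\cdot e^{y+x}\bar\nu(y+x)\,dx .$$
The kernel has the zero-free Fourier transform $\Gamma(\gamma+1)(1-i\zeta)^{-\gamma}$. By Wiener's theorem, $\bar\nu(u)=Ce^{-u}$, and the constant is determined by $G$.

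So all subsequential limits agree, and $\bar F(\varrho+uh)/\bar F(\varrho)\to e^{-u}$ as $\lambda\to\infty$. Since $\varrho=b(\lambda)/2$ is continuous and tends to $r^*$, this is Gnedenko's criterion for the Gumbel domain.

### 5.6 The class (G): several major axes

Let $k\ge2$.

**Lemma 6.** *Let $R$ be light-tailed. If $\lambda\to\infty$ and $t>0$ vary so that $Q(\lambda,t)$ stays bounded away from $0$, then $\lambda V(t/2)\to0$. Consequently, $\sup_{t>0}|Q(\lambda,t)-e^{-\Lambda(\lambda,t)}|\to0$.*

*Proof.* By (7), $\lambda V(t/2)$ is bounded. For fixed $\eta>0$ we have $\bar F((1+\eta)y)\le CV(y)$. Light tails therefore give $\lambda\bar F((1+\eta)t/2)\to0$ for every $\eta>0$.

Fix an integer $l$ and pairwise non-parallel unit vectors $\theta_1,\ldots,\theta_l$ in the span of $\mathbf e_1,\mathbf e_2$. For small $\eta$, the $2l$ caps
$$\{x:\langle x,\pm\theta_i\rangle>t/2,\ |x|\le(1+\eta)t/2\}$$
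are disjoint. Each has intensity $\lambda V(t/2)-o(1)$. Hence
$$Q(\lambda,t)\le\Big(1-\big(1-e^{-\lambda V(t/2)}\big)^2\Big)^l+o(1).$$
As $l$ is arbitrary, the first claim follows. The second follows from (6), which also gives $e^{-\Lambda}\le Q$. ∎

Lemma 6 proves that (G2) is sufficient. Now suppose that there is a limit law of class (G). From $M(\lambda)/b(\lambda)\to1$, from (7), and from $\bar F((1+\eta)y)\le CV(y)$, we obtain for all $\eta\in(0,1)$
$$\lambda\bar F\big((1+\eta)b(\lambda)/2\big)\to0,\qquad\lambda V\big((1-\eta)b(\lambda)/2\big)\to\infty. \tag{14}$$
Since $b$ is continuous and $V\le\bar F$, the radial part is light-tailed. By Lemma 6, $\Lambda(\lambda,b(\lambda)+xc(\lambda))\to\Phi(x)$ at continuity points. It remains to prove that $G$ is a Gumbel law.

Put
$$S(\lambda,x,\varepsilon):=\lambda\,\mathbb P\big(\lambda\Delta_{b(\lambda)+xc(\lambda)}\ge\varepsilon\big).$$
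This measures the points that typically have many distant partners. It need not tend to $0$, but the following weaker statement suffices.

**Lemma 7.** *For all $x\in\mathbb R$ and $\varepsilon>0$, we have $\liminf_{\lambda\to\infty}S(\lambda,x,\varepsilon)=0$.*

Granting this, choose $\lambda_j\to\infty$ with $S(\lambda_j,-j,1/j)<1/j$. For fixed $s>0$ and $t=b(\lambda_j)+xc(\lambda_j)$, split the expectation defining $\Lambda$ according to whether $\lambda_j\Delta_t<1/j$. This gives
$$\Lambda(s\lambda_j,t)-s^2\Lambda(\lambda_j,t)\to0 .$$
Hence $(M(s\lambda_j)-b(\lambda_j))/c(\lambda_j)$ converges to $G^{s^2}$. By convergence of types, $G$ is max-stable. Since $0<G<1$ on $\mathbb R$, it is a Gumbel law.

*Proof of Lemma 7.* Suppose the claim is false. After decreasing $\varepsilon$, we have $S(\lambda,x_0,\varepsilon)\ge\varepsilon$ for some $x_0$ and all large $\lambda$.

Write $\lambda=e^\ell$, $b_\ell:=b(\lambda)$ and $c_\ell:=c(\lambda)$, and define the quantiles
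$$u(\ell):=\inf\{y:W(y)\le e^{-\ell}\},\qquad V(v(\ell))=e^{-\ell}.$$
As $V\le W\le\bar F$, (14) gives $u(\ell)\sim v(\ell)\sim b_\ell/2$. By Lemma 4(a), for $\eta\in(0,1)$,
$$V(y)\le C\eta^{(k-1)/2}W(y)+\bar F\big(y/(1-\eta)\big).$$
Light tails thus imply $V(y)=o(W(y))$ as $y\uparrow r^*$. So, for fixed $J$ and large $\ell$,
$$v(\ell+J)\le u(\ell-J). \tag{15}$$

*A lower bound.* For a large constant $K$ we have $\lambda N(u(\ell+K))\le Ce^{-K}<\varepsilon$. So some point $z$ with $|z|\le u(\ell+K)$ satisfies $\lambda\mathbb P(|Z-z|>t)\ge\varepsilon$, where $t=b_\ell+x_0c_\ell$. Lemma 4(c) gives
$$\lambda V\big(t-u(\ell+K)\big)\ge\varepsilon/C>e^{-K},$$
that is, $u(\ell+K)+v(\ell+K)>t$. By Theorem 1(G), there is a constant $K_1$ such that, for large $\ell$,
$$u(\ell)+v(\ell)\ge b_\ell-K_1c_\ell. \tag{16}$$

*An upper bound.* Fix $J\in\mathbb N$ and $x\in\mathbb R$, and let $t=b_\ell+xc_\ell$. Call $j\in\{0,\ldots,J-1\}$ *good* if $u(\ell-j)+v(\ell+j)>t$.

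Let $j$ be good, let $|Az|\ge u(\ell-j)$, and put $\theta:=z/|z|$. By (15), $|z|\ge v(\ell+j)$. So every $z'$ with $\langle z',-\theta\rangle>|A\theta|v(\ell+j)$ satisfies
$$|z-z'|>|z|+|A\theta|v(\ell+j)\ge|Az|+v(\ell+j)>t .$$
These points $z'$ have probability $e^{-\ell-j}$. By Lemmas 4(b) and 6, those among them whose height exceeds that of $z$ have probability $o(e^{-\ell})$. Hence, for large $\ell$,
$$\lambda\,\mathbb P\big(\lambda\Delta_t\ge e^{-j}/2\big)\ge\lambda\,\mathbb P\big(|AZ|\ge u(\ell-j)\big)\ge e^j .$$
Now $\sum_{j\ge0}e^{-j}\mathbf 1\{y\ge e^{-j}/2\}\le C_0(1-e^{-y})$ for $y\ge0$, with an absolute constant $C_0$. So the number of good indices is at most $C_0\Lambda(\lambda,t)$.

For a sufficiently large $x=x_1$, there is thus no good index when $\ell$ is large. For $x=-K_1-2$, the number of good indices is eventually bounded by a constant that does not depend on $J$. Fixing $J$ large enough, we conclude that, for large $\ell$,
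$$\frac1J\sum_{j=0}^{J-1}\big[u(\ell-j)+v(\ell+j)\big]\le b_\ell-(K_1+1)c_\ell. \tag{17}$$

*The contradiction.* Define
$$g(\ell):=\frac1J\sum_{j=0}^{J-1}\sum_{i=0}^{j-1}\big[u(\ell-i)-v(\ell+1+i)\big].$$
By (15), $g(\ell)\ge0$ for large $\ell$. Since $b$ is slowly varying and $u\sim v\sim b_\ell/2$, we have $g(\ell)=o(b_\ell)$. On the other hand, telescoping and (16), (17) give
$$g(\ell)-g(\ell-1)=u(\ell)+v(\ell)-\frac1J\sum_{j=0}^{J-1}\big[u(\ell-j)+v(\ell+j)\big]\ge c_\ell\ge\frac{b_\ell-b_{\ell-1}}C .$$
If $r^*=\infty$, then $b_\ell\to\infty$, and summing contradicts $g(\ell)=o(b_\ell)$. If $r^*<\infty$, then $g(\ell)\to0$, although $g$ is eventually non-negative and strictly increasing along the integers. This is impossible. ∎

The proof of Theorem 2 is complete.

## 6 An example and an open problem

The following example shows that Corollary 2 fails for several major axes. In particular, condition (G2) covers radial laws that lie in no classical domain of attraction.

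**Example 1.** Let $k=d$, and let $R_0$ be standard exponential. By Theorem 1.1 of Jammalamadaka and Janson (2015), the corresponding diameter, centered at
$$b_n=2\log n-\gamma\log\log n+\log\log\log n,$$
has a Gumbel limit. Put $R:=\lfloor R_0\rfloor$ if $\lfloor R_0\rfloor$ is a power of $2$, and $R:=R_0$ otherwise. Then $\mathbb P(R=2^j\mid R\ge2^j)=1-e^{-1}$ for all $j$, so $R$ lies in no max-domain of attraction.

The modification changes each distance by at most $2$. Fix $K$, and consider pairs of original points with distance above $b_n-K$ and both norms below $\log n+K$. Their norms are $\log n+O(\log\log n)$, and this range meets at most one of the intervals $[2^j,2^j+1)$. By Lemma 4(d), the expected number of such pairs with a norm in that interval is
$$O\big(n^2(\log n)^{-\gamma}e^{-b_n}\big)=O(1/\log\log n).$$
Letting $K\to\infty$, we see that the two diameters coincide with probability tending to one. So $M_n$ has a Gumbel limit for $R$ as well.

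For distributions that are not elliptical, Theorem 1 gives only necessary conditions. We do not know whether every limit law of class (F) arises from a Poisson process whose intensity measure is homogeneous up to rotations. Nor do we know all limit laws of the classes (W) and (G) in this generality.

## 7 Appendix

*Proof of Lemma 2.* By monotone convergence we may assume that $m$ is finite. Let $E_x$ be the event that no two points below $x$ are related. Let $F_x$ be the event that the process has a point in $N_x:=\{y\prec x:y\leftrightarrow x\}$.

Apply the Mecke formula to the lowest point that has a lower neighbor. The probability $Q(r)$ that there is no related pair below height $r$ satisfies
$$1-Q(r)=\int_{\text{height}(x)<r}\mathbb P(E_x\cap F_x)\,m(dx).$$
Since $Q(r)$ is continuous and positive, and equals $\mathbb P(E_x)$ at the height of $x$,
$$-\log Q=\int\mathbb P(F_x\mid E_x)\,m(dx).$$
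Harris' inequality gives $\mathbb P(F_x\mid E_x)\le1-e^{-\deg^-(x)}$, which is the upper bound.

For the lower bound, apply the Mecke formula to the lowest point $y$ of the process in $N_x$. After $y$ is added, it is that lowest point and $E_x$ holds whenever three decreasing events occur: $E_x$ itself, the absence of points of $N_x$ below $y$, and the absence of neighbors of $y$. By Harris' inequality,
$$\mathbb P(F_x\mid E_x)\ge\int_{N_x}e^{-m\{z\in N_x:\,z\prec y\}}\,e^{-\deg^-(y)-\varepsilon}\,m(dy).$$
The first factor integrates to $1-e^{-\deg^-(x)}$. The second is at least $1-\varepsilon-(1-e^{-\deg^-(y)})$. Hence
$$\mathbb P(F_x\mid E_x)\ge(1-\varepsilon)\big(1-e^{-\deg^-(x)}\big)-\int_{N_x}\big(1-e^{-\deg^-(y)}\big)\,m(dy).$$
The integral over $x$ of the last term is $\int(1-e^{-\deg^-})\deg^+\,dm\le\varepsilon\Lambda$. ∎

*Proof of Lemma 4.* (a) For $z\in[0,1)$ we have $\mathbb P(U^{(1)}>z)\asymp(1-z)^\gamma$. If $k<d$, both $1-|AU|^2$ and $1-|A^2U|^2$ are comparable to the sum of squares of the last $d-k$ coordinates of $U$. This sum has a beta distribution with parameters $(d-k)/2$ and $k/2$. So
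$$\mathbb P(|AU|>z)\asymp\mathbb P(|A^2U|>z)\asymp(1-z)^{(d-k)/2},$$
which is trivially true for $k=d$. Now condition on $R$.

(b) Write $x=-sA\omega$, condition on $R=r\ge s$, and let $\phi$ be the angle between $U$ and $\omega$. By convexity in $s$,
$$|Z-x|\le|rU+s\omega|\le\max\big(r,\,2r\cos(\phi/2)\big).$$
Put $z:=t/(2r)$. If $r>t$, then $1\le C\,\mathbb P(U^{(1)}>z)$. Otherwise we use $\sin2\phi\le2\sin\phi$ on $[0,\pi/2]$, which gives
$$\mathbb P(\cos(\phi/2)>z)\le2^{d-1}\,\mathbb P(U^{(1)}>z).$$
Integrating over $r$ proves (b).

(c) Given $R=r$, we have $|Z-x|^2\le r^2+\varrho^2+2r\varrho\,Y_+$, where $Y$ is distributed as $U^{(1)}$. So $|Z-x|>t$ implies
$$1-Y_+<\frac{(r+\varrho-t)(r+\varrho+t)}{2r\varrho}.$$
For $r\le t$ this forces $1-Y_+<5(1-(t-\varrho)/r)_+$, which has probability at most $C(1-(t-\varrho)/r)_+^\gamma$. For $r>t$ the same bound is trivial, because $1-(t-\varrho)/r\ge1/3$. Now use (a).

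(d) Let $\tau:=r+s-t>0$, and replace $U'$ by $-U'$. By (5), the event has the form
$$|U-U'|^2+\sum_{i>k}(1-a_i^2)\langle U+U',\mathbf e_i\rangle^2<(4+o(1))\tau .$$
It forces $U$ and $U'$ to be close to each other and to $\mathcal S^{k-1}\times\{\mathbf 0\}$.

Use as coordinates a base point on $\mathcal S^{k-1}$, the tangential difference in $\mathbb R^{k-1}$, and the sum and difference of the transversal parts of $U$ and $U'$. The last change of variables has Jacobian $2^{k-d}$. In these coordinates the event is asymptotically an ellipsoid of dimension $k-1+2(d-k)=2\kappa$. Its probability is asymptotic to
$$\frac{|\mathcal S^{k-1}|}{|\mathcal S^{d-1}|^2}\,2^{k-d}\,\frac{(4\pi\tau)^\kappa}{\Gamma(\kappa+1)}\prod_{i>k}(1-a_i^2)^{-1/2}=K_0\tau^\kappa. \qquad ∎$$
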